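# Quasidiagonality of Individual Extensions: Purity without Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schochet, building on work of Salinas, identified the quasidiagonal classes in $KK_1(A,B)$ with $\mathrm{Pext}^1_{\mathbb Z}(K_*(A),K_*(B))_0$. That theorem concerns absorbing representatives, and it does not decide whether a given extension is quasidiagonal. We prove that the Pext criterion holds for *every* extension of $A$ by $I$ under the following hypotheses. The ideal $I$ is K-pure, has real rank zero, and is $\mathcal Z$-stable or locally homogeneous. The quotient $A$ is nuclear and K-pure, its ideals satisfy the UCT, and its quotients are quasidiagonal. We show that real rank zero, the two purity hypotheses and quasidiagonality of quotients are each necessary. For approximately divisible $I$ and arbitrary nuclear $A$ we characterize quasidiagonality with no K-theoretic hypothesis, using ideal-related indices in place of Pext.

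## 1. Introduction: Quasidiagonal Classes and Quasidiagonal Extensions

Consider an extension of separable $C^*$-algebras
$$0\to I\to E\xrightarrow{\ \pi\ }A\to 0. \tag{$*$}$$
It is *quasidiagonal* if $I$ has an approximate unit of projections which is quasicentral in $E$. It is *pure* if $0\to K_*(I)\to K_*(E)\to K_*(A)\to0$ is pure exact. When $A$ is nuclear and satisfies the Universal Coefficient Theorem (UCT), purity means that the class of $(*)$ lies in
$$\mathrm{Pext}^1_{\mathbb Z}(K_*(A),K_*(I))_0\subseteq KK_1(A,I).$$
L. G. Brown and Dadarlat [3] showed that quasidiagonal extensions are pure.

In the other direction, Salinas [23] identified the set $QD(A,B)$ of quasidiagonal classes with the closure of zero in $KK_1(A,B)$. Schochet [25, Theorem 2.3] deduced that
$$QD(A,B)\cong \mathrm{Pext}^1_{\mathbb Z}(K_*(A),K_*(B))_0$$
if $A$ is nuclear, satisfies the UCT, and is quasidiagonal relative to $B$. Dadarlat [7] later computed the closure of zero without nuclearity.

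Schochet's theorem says that a pure extension becomes quasidiagonal after an absorbing trivial extension is added to it. Theorem 3.5 of [25] is worded for arbitrary essential extensions, and in that generality it fails. Let $I=C[0,1]\otimes\mathcal K$. Let $P(t)$, $0<t\le1$, be a continuous path of rank one projections tending strongly to $P(0)=0$. Then $I+\mathbb CP$ is a split essential extension of $\mathbb C$. It is not quasidiagonal, because $PIP\cong C_0(0,1]$ has no nonzero projections.

We ask when purity decides the quasidiagonality of the extension itself. A $C^*$-algebra is *K-pure* if each of its ideals defines a pure extension. Examples are simple algebras and AH algebras of real rank zero. We call a $C^*$-algebra *locally homogeneous* if, for some fixed $d$, each finite subset is approximately contained in a subalgebra $pM_n(C(Y))p$ with $Y$ compact metrizable and $\dim Y\le d$. Examples are AF algebras, including $\mathcal K$, and AH algebras of bounded dimension. Our main result is the following.

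**Theorem 6.4.** *Suppose that*

(a) *$I$ is K-pure, has real rank zero, and is $\mathcal Z$-stable or locally homogeneous;*

(b) *$A$ is nuclear and K-pure, and its ideals satisfy the UCT;*

(c) *every quotient of $A$ is quasidiagonal, or $I$ is purely infinite.*

*Then $(*)$ is quasidiagonal if and only if its class lies in $\mathrm{Pext}^1_{\mathbb Z}(K_*(A),K_*(I))_0$.*

The extension need not be absorbing, full or essential. The ideal need not be simple, stable or nuclear, and its traces may be finite on some parts of $E$ and infinite on others.

Theorem 7.1 shows that real rank zero, the two purity hypotheses and quasidiagonality of quotients cannot be removed. Outside this range finer invariants are needed. They are defined in §2, and they give a complete answer for approximately divisible ideals, such as those which absorb $\mathcal O_\infty$ or a UHF algebra.

**Theorem 6.5.** *Let $A$ be nuclear and $I$ approximately divisible. Then $(*)$ is quasidiagonal if and only if it is quasidiagonal at infinity and all of its ideal-related indices vanish. The first condition is automatic if $I$ has real rank zero and (c) holds.*

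We have not decided whether the assumption "$\mathcal Z$-stable or locally homogeneous" can be dropped from Theorem 6.4.

The closest earlier results on non-absorbing extensions are of two kinds. Dadarlat and Loring [8], and Brown and Dadarlat [3], studied extensions within classes of real rank zero inductive limits. H. Lin [19] determined the quasidiagonal extensions by certain simple ideals of continuous scale, and this line continues in [13, 20]. There the corona algebra is simple and purely infinite. Those results allow quotients which are not K-pure, so Theorem 6.4 does not contain them.

Several ideas in the proofs are borrowed. We work with the Connes–Higson homomorphism [5]. The excision argument of §3 is in the spirit of Popa [21]. In §5 we use the telescoping trick of [6] and a method of lifting projections that goes back to [4, 17]. The idea of making a transition region negligible is suggested by [24, 26].

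We shall use the following results.

**1.1.** Let $C$ be nuclear, and let $\Theta,\eta:C\to B$ be $*$-homomorphisms such that $\eta(x)$ lies in the ideal generated by $\Theta(x)$ for all $x\ge0$. Then $\eta$ is a point-norm limit of finite sums $\sum c_i^*\Theta(\cdot)c_i$. See [12, Theorem 3.3], which is based on work of Kirchberg and Rørdam.

**1.2.** In a unital algebra of real rank zero, a unitary with trivial $K_1$-class is a limit of unitaries of finite spectrum [17, 18]. It is therefore joined to $1$ by a path of length at most $4$.

**1.3.** Let $C$ be unital and $\mathcal Z$-stable. Every class in $K_1(C)$ is represented in $C$, and full projections over $C$ with the same $K_0$-class are equivalent [15]. If $p^{\oplus(j+1)}\precsim q^{\oplus j}$ for some $j$, then $p\precsim q$ [22]. The algebra $\mathcal Z$ has strict comparison and contains a self-adjoint element with uniform distribution [22]. Cuntz comparison in $C([0,1],\mathcal Z)$ is pointwise [2].

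**1.4.** Let $\dim Y\le d$. A vector bundle on $Y$ embeds in any bundle whose rank is larger by at least $d$. Every $K$-class of rank $>d$ is represented by a bundle, unique up to isomorphism. Every $K_1$-class of $pM_n(C(Y))p$ is represented by a unitary matrix of size $d+1$. See [14].

**1.5.** For separable $C^*$-algebras over a finite space $X$, the group $\mathrm E(X;C,B)$ consists of homotopy classes of approximately $X$-equivariant asymptotic morphisms $SC\otimes\mathcal K\to SB\otimes\mathcal K$. Such morphisms can be composed up to homotopy, and the theory is half-exact for all extensions over $X$ [10, §2].

**1.6.** If $C$ is nuclear and satisfies the UCT, the classes in $\mathrm E(C,B)=KK(C,B)$ which vanish on total $K$-theory form $\mathrm{Pext}^1_{\mathbb Z}(K_*(C),K_{*+1}(B))$ [9]. This group is zero if $K_*(B)$ is algebraically compact, for instance if it is an ultrapower.

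The paper is arranged as follows. Section 2 sets up the invariants. Section 3 constructs almost invariant projections, and §4 shows that purity yields an ideal-preserving null-homotopy. In §5 these are combined to produce an almost central projection after adding a finitely generated summand. Section 6 finds room for that summand inside $I$ and proves the main theorems. Section 7 treats sharpness and applications.

We write $\langle x\rangle$ for the closed ideal generated by $x$, $SA=C_0(0,1)\otimes A$, and $\underline K$ for total $K$-theory. An extension is pure exactly when its boundary maps on $\underline K$ vanish. Hence K-purity passes to ideals, quotients and unitizations. In §§2–6 we assume that $A$ is nuclear, and we adjoin a unit to $E$ and to $A$. Adjoining the unit preserves (a)–(c), purity and quasidiagonality.

The algebra $E$ acts diagonally on matrices, and $B$ is identified with the corner $B\otimes e_{00}$ of $B\otimes\mathcal K$. A *tolerance* is a pair $(F,\varepsilon)$, where $\varepsilon>0$ and $F\ni1$ is a finite self-adjoint set of contractions in $E$. We fix a free ultrafilter $\omega$ on $\mathbb N$. *Saturation* is the standard fact that countably many norm conditions on bounded elements of an ultrapower can be solved exactly if every finite set of them can be solved approximately.

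## 2. Quasidiagonality and Windows

Let $D=I_\omega$, an ideal of $E_\omega$. For $\mathfrak p\in\operatorname{Prim}D$, let $\|x\|_{\mathfrak p}$ denote the norm of a matrix $x$ modulo $\mathfrak p$.

Let $\mathcal Q$ be the set of positive contractions $h\in D\cap E'$ such that $hx=x$ for all $x\in I$. This set is convex, and it is nonempty because quasicentral approximate units exist. The extension is quasidiagonal exactly when $\mathcal Q$ contains a projection. It suffices to find, for each tolerance, a projection in $D$ which acts as a unit on $I$ and $\varepsilon$-commutes with $F$.

Each $h\in\mathcal Q$ gives a $*$-homomorphism
$$\Phi_h:SA\to D,\qquad \Phi_h(f\otimes\pi(e))=f(h)e .$$

**Lemma 2.1.**

(1) *If $(*)$ is pure, then $\Phi_h$ is zero on $\underline K$.*

(2) *If $(*)$ is quasidiagonal and $L$ is an ideal of $E$, then $0\to L\cap I\to L\to\pi(L)\to0$ is pure.*

*Proof.* The map $f\otimes e\mapsto f(h)e$ on $C_0(0,1]\otimes E$ kills $SI$, so it descends to the mapping cone of $\pi$. There it restricts to $\Phi_h$ on $SA$ and to the inclusion on $I$. Thus $\Phi_h$ induces, up to sign, the boundary map followed by $\underline K(I)\to\underline K(D)$. This gives (1).

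For (2), let $p\in\mathcal Q$ be a projection. Then $e\mapsto pe$ is a $*$-homomorphism $L\to(L\cap I)_\omega$. It extends the diagonal embedding of $L\cap I$, which is injective on $\underline K$. $\square$

A *window* is a positive contraction $w\in D\cap E'$ with $wI=0$. For example, $h(1-h)$ is a window if $h\in\mathcal Q$.

Given countably many elements of $D$ which annihilate $I$ on both sides, some window acts as a unit on all of them. Indeed, the annihilator of $I$ in $D$ is an ideal in the algebra which it generates together with $E$. Take a quasicentral approximate unit for this ideal and use saturation.

For an ideal $J$ of $A$, let $D_w(J)$ be the ideal of $D$ generated by $\{we:\pi(e)\in J\}$. Let $D_{\max}(J)$ be the closure of the directed union of the $D_w(J)$ over all windows $w$.

**Definition 2.2.** Let $\mathcal J$ be a finite family of ideals of $A$. Consider asymptotic morphisms $SA\to D\otimes\mathcal K$, and homotopies of them, which carry $SJ$ asymptotically into $D_{\max}(J)\otimes\mathcal K$ for each $J\in\mathcal J$. The homotopy class of $\Phi_h$ is the *ideal-related index* $\operatorname{ind}_{\mathcal J}$. It does not depend on $h$, since $\mathcal Q$ is convex.

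The next definition plays the role of relative quasidiagonality.

**Definition 2.3.** The extension is *quasidiagonal at infinity* if, for every window $y$ and tolerance $(F,\delta)$, there is a projection $q$ in a matrix algebra over $D$ such that $Iq=0$ and
$$\|[q,e]\|<\delta,\qquad \|qeq\|_{\mathfrak p}\ge\|ye\|_{\mathfrak p}-\delta\qquad(e\in F,\ \mathfrak p\in\operatorname{Prim}D). \tag{2.1}$$

We also need a local form of the vanishing of the indices. Let $\mathcal J_\infty$ be the family of ideals $J(a,\gamma)=\langle(a-\gamma)_+\rangle$, where $a$ runs through a fixed countable dense subset of $A_+$ and $\gamma>0$ is rational. Every ideal $J$ is the closed sum of those $J(a,\gamma)$ for which $(a-\gamma/4)_+\in J$.

**Definition 2.4.** We say that $\Phi_h$ is *null over the window $w$* if the following holds for all finite $\mathcal J\subset\mathcal J_\infty$, finite $G\subset SA$ and $\delta>0$. There are completely positive contractions
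$$\Phi_h=\varphi_0,\ \varphi_1,\ \dots,\ \varphi_l=0:\ SA\to D\otimes\mathcal K$$
such that

1. each $\varphi_i$ is $\delta$-multiplicative on $G$;
2. consecutive maps differ by less than $\delta$ on $G$;
3. $\operatorname{dist}(\varphi_i(f),D_w(J)\otimes\mathcal K)<\delta$ for $J\in\mathcal J$ and $f\in G\cap SJ$.

An asymptotic null-homotopy with the corresponding ideal condition yields such chains. One makes it completely positive and contractive by the Choi–Effros theorem, fixes a large value of the asymptotic parameter, and subdivides the homotopy.

## 3. Almost Invariant Projections

Fix a window $y$ and put $W=\overline{yDy}$. We regard maps on $A$ as maps on $E$.

A *block* of tolerance $(F,\delta)$, with $\delta\le1/8$, consists of

- completely positive maps $\psi_1,\dots,\psi_m:A\to M_l$ with unital sum $\psi$,
- a projection $r\in W$, and
- rows $s_1,\dots,s_m\in M_{1,l}(Wr)$,

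such that for all $e,e'\in F$,
$$\|\psi(ee')-\psi(e)\psi(e')\|<\delta,\qquad \sum_\mu\|s_\mu^*ee's_\mu-\psi_\mu(ee')\otimes r\|<\delta .$$

Let $s$ be the matrix with rows $s_\mu$. More generally, let $s=s(1\otimes r)$ be any matrix with $\|s^*ee's-\psi(ee')\otimes r\|<\delta$ for $e,e'\in F$. Expanding gives $\|es-s\psi(e)\|^2\le5\delta$. Put $\hat s=s(s^*s)^{-1/2}$, with the inverse taken in the corner $1\otimes r$. Then $\|\hat s-s\|\le\delta$, so
$$\hat s^*\hat s=1\otimes r,\qquad \|e\hat s-\hat s\psi(e)\|\le3\sqrt\delta\qquad(e\in F). \tag{3.1}$$
We call $\hat s\hat s^*$ the projection of the block. It commutes with $F$ up to $6\sqrt\delta$.

**Proposition 3.1.** *Suppose that $I$ has real rank zero and that (c) holds. For each tolerance $(F,\delta)$ there is a projection $q$ in a matrix algebra over $W$ satisfying (2.1). If all quotients of $A$ are quasidiagonal, then $q$ can be taken to be a direct sum of projections of blocks of any prescribed tolerance.*

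*Proof.* Fix $\mathfrak p$ with $y\notin\mathfrak p$, and let $\sigma$ be an irreducible representation of $D$ on $H$ with kernel $\mathfrak p$. On $H_y=\overline{\sigma(y)H}$ the algebra $W$ acts irreducibly, and $E$ acts through a unital representation $\sigma_y$ of $A$. We have $\|ye\|_{\mathfrak p}\le\|\sigma_y(e)\|$.

Let $\psi:\sigma_y(A)\to M_l$ be unital and completely positive. Convex combinations of vector states are dense in the state space of $M_l(\sigma_y(A))$. After a small pointwise perturbation we may therefore write
$$\psi=\sum_{\mu=1}^m\psi_\mu,\qquad \psi_\mu=\xi_\mu^*\sigma_y(\cdot)\xi_\mu,\qquad \xi_\mu:\mathbb C^l\to H_y .$$
Fix a unit vector $\zeta\in H_y$. By Kadison transitivity there are $c_{\mu j}\in W$ such that $\sigma(c_{\mu j})\zeta$ is the $j$th column of $\xi_\mu$.

Let $\varphi$ be the pure state of $W$ defined by $\zeta$. Excision [1] gives a positive contraction $b\in W$ with $\varphi(b)=1$ and $bxb\approx\varphi(x)b^2$ for the finitely many elements $x=c_{\mu i}^*ee'c_{\mu j}$, $e,e'\in F$. For small $\gamma>0$, the hereditary subalgebra generated by $(b-1+\gamma)_+$ has real rank zero and is not contained in $\mathfrak p$. Choose a projection $r\notin\mathfrak p$ in it. Then $rxr\approx\varphi(x)r$. Thus the rows $s_\mu=(c_{\mu1}r,\dots,c_{\mu l}r)$ satisfy
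$$s_\mu^*ee's_\mu\approx\psi_\mu(ee')\otimes r,$$
with an error as small as we wish.

If $\sigma_y(A)$ is quasidiagonal, choose $\psi$ almost multiplicative and almost isometric on $F$ [27]. We obtain a block. By (3.1), and since $r\notin\mathfrak p$, its projection $q_{\mathfrak p}$ can be made to satisfy
$$\|[q_{\mathfrak p},e]\|<\delta,\qquad\|q_{\mathfrak p}eq_{\mathfrak p}\|_{\mathfrak p}>\|ye\|_{\mathfrak p}-\delta/2\qquad(e\in F). \tag{3.2}$$

If $I$ is purely infinite, take a unital embedding $\iota:\sigma_y(A)\to\mathcal O_2$ [16]. By nuclearity, $\iota\approx\rho\psi$ with $\psi$ as above and $\rho:M_l\to\mathcal O_2$ unital and completely positive. The Choi matrix of $\rho$ and isometries in $\mathcal O_2$ let us write $\rho(x)=t^*(x\otimes1)t$ with $t\in M_{l,1}(\mathcal O_2)$. The projection $r$ is properly infinite, so $rDr$ contains a copy of $\mathcal O_2$ whose unit is full in $rDr$. In this copy $(st)^*ee'(st)\approx\iota(ee')$. The computation (3.1), with $st$ and $\iota$ in place of $s$ and $\psi$, again gives a projection satisfying (3.2).

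Finally, for $e\in F$ and a positive multiple $\kappa$ of $\delta/2$, the set $\{\mathfrak p:\|ye\|_{\mathfrak p}\ge\kappa\}$ is compact. It is covered by the open sets $\{\mathfrak q:\|q_{\mathfrak p}eq_{\mathfrak p}\|_{\mathfrak q}>\kappa-\delta/2\}$. Only finitely many pairs $(e,\kappa)$ give nonempty sets. Choose finite subcovers, and let $q$ be the direct sum of the $q_{\mathfrak p}$ which occur. $\square$

## 4. Purity and Null-Homotopy

**Lemma 4.1.** *If (a) holds, then $D$ has real rank zero and is K-pure.*

*Proof.* Real rank zero passes to ultrapowers. We claim that there is a constant $c$ such that every corner $C=pIp$, with $p$ a projection, has the following properties.

(i) Every class in $K_1(C)$ is represented in $M_c(C)$.

(ii) If $[p_1]=[p_2]$ in $K_0(C)$, then $p_1\oplus1_c\sim p_2\oplus1_c$.

(iii) If $k\ge1$, $m\ge0$ and $kx+m[1]\ge0$ in $K_0(C)$, then $x+(m+c)[1]\ge0$.

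If $I$ is locally homogeneous, take $c=d+1$ and apply 1.4 in a homogeneous subalgebra containing the relevant data.

If $I$ is $\mathcal Z$-stable, so is $C$, and 1.3 gives (i) and (ii) with $c=1$. For (iii), write $z=x+(m+1)[1]=[a]-[b]$ with $a$ full. Since $kz\ge[1]$, for large $j$ we have $jk[a]=(jk+1)[b]+[b']$ with $b'$ full. By 1.3, $b^{\oplus(jk+1)}\precsim a^{\oplus jk}$, and so $b\precsim a$. Thus $z\ge0$.

Now let $p=(p_n)$ be a projection in $D$, and put $C_n=p_nIp_n$. By (i) and 1.2, the map $K_1(pDp)\to\prod_\omega K_1(C_n)$ is bijective. By (ii), the corresponding map on $K_0$ is injective, and its image consists of the sequences with $-m[1]\le x_n\le m[1]$ for some $m$. By (iii), this image is pure.

Each map $K_*(C_n)\to K_*(I)$ is a pure injection, because $C_n$ is a full corner in an ideal of $I$. Hence the composite
$$K_*(pDp)\to K_*(D)\to\textstyle\prod_\omega K_*(I)$$
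is a pure injection, and so is its first factor. Every $K$-class of an ideal $L$ of $D$ comes from a corner $pDp$ with $p\in L$. The lemma follows. $\square$

Put $\widehat D=(D\otimes\mathcal K)_\omega$.

**Proposition 4.2.** *Suppose that (a) and (b) hold and that $(*)$ is pure. If $h\in\mathcal Q$ and $w$ is a window with $wh(1-h)=h(1-h)$, then $\Phi_h$ is null over $w$.*

*Proof.* Fix a finite family $\mathcal J$. The pairs $(J,D_w(J))$ for $J\in\mathcal J$, together with $(0,0)$ and $(A,D)$, generate a finite distributive lattice of pairs of ideals. This is the lattice of open sets of a finite $T_0$-space $X$. Thus $C=SA$ and $D$ become $C^*$-algebras over $X$, and $\Phi_h$ is equivariant. By Lemmas 2.1 and 4.1, each restriction $C(U)\to D(U)$ of $\Phi_h$ is zero on $\underline K$.

Put $\widehat D(U)=(D(U)\otimes\mathcal K)_\omega$. Stability, real rank zero and 1.2 show that $K_*(\widehat D(U))$ is the ultrapower of $K_*(D(U))$. It is therefore algebraically compact.

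We define $\mathrm E(X;\cdot,\widehat D)$ as the direct limit over the separable subalgebras $B\subset\widehat D$ for which $U\mapsto B\cap\widehat D(U)$ preserves sums. Every separable subalgebra is contained in such a $B$. Half-exactness passes to this limit. So does 1.6, because the $K$-groups of the first variable are countable.

We show that $[\Phi_h]=0$ in $\mathrm E(X;C,\widehat D)$. Choose open sets $\emptyset=U_0\subset\dots\subset U_n=X$, each obtained from the preceding one by adding a point. Suppose inductively that $[\Phi_h]$ is the pullback of a class
$$\xi\in\mathrm E\big(X;C/C(U_{i-1}),\widehat D\big).$$
Let $U_i\setminus U_{i-1}=\{x\}$, and let $U_x$ be the smallest open neighbourhood of $x$. The ideal $C(x)=C(U_i)/C(U_{i-1})$ is concentrated at $x$. An asymptotic morphism on it is equivariant exactly when its values lie asymptotically in $\widehat D(U_x)$. So the restriction of $\xi$ to $C(x)$ is a class
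$$\zeta\in\mathrm E\big(C(x),\widehat D(U_x)\big).$$

The composite of $\zeta$ with the quotient map $C(U_x)\to C(x)$ is the class of $\Phi_h|_{C(U_x)}$, which is zero on $\underline K$. That quotient map is onto on $\underline K$, because $A$ is K-pure. Hence $\zeta$ is zero on $\underline K$. By (b), the subquotient $C(x)$ satisfies the UCT, so $\zeta=0$ by 1.6. By half-exactness, $\xi$ is pulled back from $C/C(U_i)$. After $n$ steps we obtain $[\Phi_h]=0$.

Thus $S\Phi_h\otimes\mathrm{id}_{\mathcal K}$ is equivariantly null-homotopic in some separable $B\subset\widehat D$. We remove the suspension in the usual way. Write $S=C_0(0,1)$. Let $\beta:S\to S^3\otimes\mathcal K$ and $\alpha:S^2\to\mathcal K$ be the Bott map and the inverse Bott asymptotic morphism, so that $(\mathrm{id}_S\otimes\alpha)\beta$ is homotopic to a corner embedding. Suppressing stabilizations, we have equivariant homotopies
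$$\Phi_h\simeq(\mathrm{id}_B\otimes\alpha)\circ(\Phi_h\otimes\mathrm{id}_{S^2})\circ(\beta\otimes\mathrm{id}_A)\simeq0 .$$

This gives a chain as in Definition 2.4, with values in matrices over $\widehat D$ and with the ideals $(D_w(J)\otimes\mathcal K)_\omega$. Lift its finitely many maps to sequences of completely positive contractions by the Choi–Effros theorem. For $\omega$-almost every index, the coordinates form the required chain in $D\otimes\mathcal K$. $\square$

## 5. Cutting

A *cut* of tolerance $(F,\varepsilon)$ is a triple $(h,q,P)$ with the following properties.

1. The element $h\in D$ is a positive contraction acting as a unit on $I$.
2. The elements $q\in M_m(D)$ and $P\in M_{1+m}(D)$ are projections which $\varepsilon$-commute with $F$, and $Iq=0$.
3. The difference $P-(h\oplus0)$ lies in the hereditary subalgebra generated by $h(1-h)\oplus q$.

A cut would solve our problem if the extra summand $q$ could be moved into $D$.

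**Lemma 5.1.** *Let $(h,q,P)$ be a cut of tolerance $(F,\varepsilon)$. Suppose that $T\in M_{1,m}(D)$ satisfies*
$$T^*T=q,\qquad IT=0,\qquad \|eT-Te\|\le\varepsilon\quad(e\in F).$$
*Suppose also that $R=TT^*$ commutes with $h$ and that $h(1-h)R=0$. Then some projection in $D$ acts as a unit on $I$ and $7\varepsilon$-commutes with $F$.*

*Proof.* Let $V=(1-R,\ T)$. The projection $V^*V=(1-R)\oplus q$ commutes with $h\oplus0$ and acts as a unit on $P-(h\oplus0)$. So it commutes with $P$, and $p=VPV^*$ is a projection in $D$. Since $\|eV-Ve\|\le3\varepsilon$, we have $\|[p,e]\|\le7\varepsilon$ for $e\in F$. For $x\in I$, the column $V^*x=(x,0)^{\mathrm t}$ is fixed by $P$, so $px=x$. $\square$

**Proposition 5.2.** *Let $h\in\mathcal Q$, let $w,y$ be windows with $yw=w$, and suppose that $\Phi_h$ is null over $w$. Let $q_n$ be projections in matrix algebras over $D$ with $Iq_n=0$. Suppose that for each $e\in E$,*
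$$\|[q_n,e]\|\to0,\qquad \|q_neq_n\|_{\mathfrak p}\ge\tfrac12\|ye\|_{\mathfrak p}-o(1)\quad\text{uniformly in }\mathfrak p .$$
*Then for every tolerance there are arbitrarily large $n$ and cuts $(h,q,P)$ of that tolerance in which $q$ is a direct sum of copies of $q_n$.*

*Proof.* We work in $\mathcal M=M(D\otimes\mathcal K)_\omega$, which contains $\widehat D$ as an ideal.

*Step 1: telescoping.* Take a sequence of chains as in Definition 2.4, with $\delta\to0$ and with $G$ and $\mathcal J$ exhausting. For the $n$th chain put $\eta_n=\varphi_1\oplus\dots\oplus\varphi_l$. Since $\varphi_0=\Phi_h$ and $\varphi_l=0$,
$$\Phi_h\oplus\eta_n=\varphi_0\oplus\dots\oplus\varphi_{l-1}\oplus0\approx\eta_n\oplus0 .$$
So the $\eta_n$ define a $*$-homomorphism $\eta:SA\to\widehat D$, and there is a unitary $u\in M_2(\mathcal M)$ such that
$$u(\Phi_h\oplus\eta)u^*=0\oplus\eta,\qquad \eta(SJ)\subset(D_w(J)\otimes\mathcal K)_\omega\quad(J\in\mathcal J_\infty).$$

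*Step 2: comparison of ideals.* Let $J=J(a,\gamma)\in\mathcal J_\infty$, and let $e\ge0$ lift $a$. The ideal $D_w(J)$ is generated by $w(e-\gamma)_+$. If this element is not in $\mathfrak p$, then $\|ye\|_{\mathfrak p}\ge\gamma$, since $y$ acts as a unit on it. Hence, for large $n$,
$$D_w(J)\otimes\mathcal K\subset\langle(q_neq_n-\gamma/3)_+\rangle .$$

Choose a strictly positive contraction $g_J\in SJ$, and represent $\eta(g_J)$ by positive contractions $b_n\in D_w(J)\otimes\mathcal K$. Replace $q_n$ by a direct sum of sufficiently many copies of itself. We can then write $(b_n-1/n)_+=d_n^*d_n$, with $d_nd_n^*$ in the hereditary subalgebra generated by $(q_neq_n-\gamma/3)_+$. At stage $n$ we do this for all of the first $n$ pairs $(a,\gamma)$ for which the inclusion above holds.

Define a $*$-homomorphism $\theta:A\to\widehat D$ by $\theta(\pi(e))=(q_neq_n)_n$. Then $\eta(g_J)\in\langle\theta((a-\gamma/4)_+)\rangle$. By the choice of $\mathcal J_\infty$,
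$$\eta(SJ)\subset\langle\theta(J)\rangle\qquad\text{for every ideal } J\subset A. \tag{5.1}$$

*Step 3: domination.* Put
$$k_n=\bigoplus_{i=1}^{n-1}\frac in\,q_n^{\oplus n},\qquad \Theta(f\otimes\pi(e))=(f(k_n)e)_n,$$
where $k_n$ is placed in coordinates orthogonal to $e_{00}$. Let $\Theta_0$ be defined in the same way with $q_n$ in place of $q_n^{\oplus n}$.

For $a\ge0$ and nonzero $f\ge0$ we have $\theta(a)\in\langle\Theta_0(f\otimes a)\rangle$. Every ideal of $SA$ is generated by the positive elementary tensors which it contains. So (5.1) gives $\eta(x)\in\langle\Theta_0(x)\rangle$ for all $x\ge0$.

By 1.1, $\eta$ is a limit of sums $\sum c_i^*\Theta_0(\cdot)c_i$. Using an approximate unit of $SA$, we may assume that $\|\sum c_i^*c_i\|\le1$. The map $\Theta$ contains any finite number of orthogonal copies of $\Theta_0$. Saturation therefore gives a contraction $c\in\widehat D$ with $c^*\Theta(\cdot)c=\eta$.

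The column $v=(c,(1-c^*c)^{1/2})^{\mathrm t}$ is an isometry with $v^*(\Theta\oplus0)v=\eta$. Since $\eta$ is multiplicative, $(\Theta\oplus0)v=v\eta$. Put $\tilde v=1\oplus v$. The unitary $\tilde vu\tilde v^*+1-\tilde v\tilde v^*$ then conjugates
$$\Phi_h\oplus\Theta\oplus0\qquad\text{to}\qquad0\oplus\Theta\oplus0. \tag{5.2}$$

*Step 4: the projection.* Let $k=h+(k_n)_n\in\widehat D$. It commutes with $E$, and
$$\Psi(f\otimes\pi(e))=f(k)e$$
is the orthogonal sum of $\Phi_h$ and $\Theta$. By (5.2) there is an isometry $Z\in M_{3,1}(\mathcal M)$ with $Z\Psi Z^*=0\oplus\Theta\oplus0$.

Choose a continuous $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Choose $g\in C_0(0,1)_+$ equal to $1$ on $[\frac13,\frac23]$. The projection $r_0=(1_{[1/3,2/3]}(k_n))_n$ commutes with $\Theta(SA)$. It is fixed by $\Theta(g\otimes1)$, and it acts as a unit on $\Theta((\chi-\chi^2)\otimes1)$. Therefore $r=Z^*(0\oplus r_0\oplus0)Z$ is a projection commuting with $\Psi(SA)$, and
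$$g(k)r=r,\qquad r\,(\chi-\chi^2)(k)=(\chi-\chi^2)(k).$$
The first identity shows that $r$ commutes with $E$ and with $k$. The second shows that $P=(1-r)\chi(k)$ is a projection, and $P$ commutes with $E$.

Let $\tilde q_n$ be the support projection of $k_n$. Let $W_n$ be the hereditary subalgebra generated by $h(1-h)\oplus\tilde q_n$. Then
$$P-h=(\chi(k)-k)+(k_n)_n-g(k)r\chi(k)g(k)\in\textstyle\prod_\omega W_n .$$
Lift $P$ to self-adjoint elements of $h+W_n$. For $\omega$-almost all $n$, functional calculus turns these into projections $P_n$. They remain in $h+W_n$, because $h$ multiplies $W_n$ and is a projection modulo $W_n$. For $\omega$-almost all $n$, the triple $(h,\tilde q_n,P_n)$ is a cut of the given tolerance. $\square$

## 6. Making Room

Lemma 5.1 asks for room in the regions where $h$ equals $0$ or $1$. For $\mathcal Z$-stable ideals we can choose $h$ with unlimited room from the start.

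**Lemma 6.1.** *Let $I$ be $\mathcal Z$-stable. There are $h\in\mathcal Q$ and windows $w$, $y_0$, $y_1$, $y=y_0+y_1$ with*
$$wh(1-h)=h(1-h),\qquad yw=w .$$
*Moreover, there are contractions $v_{j,i}\in D\cap E'$, for $j=0,1$ and $i\ge1$, with pairwise orthogonal ranges, such that*
$$Iv_{j,i}=0,\qquad v_{j,i}^*v_{j,i}\,y_j=y_j,\qquad hv_{j,i}=j\,v_{j,i}.$$

*Proof.* By saturation it suffices to treat $i\le m$, for each $m$.

There are unital homomorphisms $\mathcal Z\to M(I)$ which asymptotically commute with $I$. Fix $k\in\mathcal Q$. A sufficiently fast subsequence defines $\phi:\mathcal Z\to M(I)_\omega$ commuting with $kE$. Hence
$$\Lambda:C_0((0,1],\mathcal Z)\to D\cap E',\qquad\Lambda(f\otimes z)=f(k)\phi(z),$$
is a $*$-homomorphism, and $\Lambda(G)x=\phi(G(1))x$ for $x\in I$. So it is enough to solve the displayed algebraic relations in $C([0,1],\mathcal Z)$, with $h(0)=0$, $h(1)=1$, and all other elements vanishing at both endpoints.

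Let $z\in\mathcal Z$ be self-adjoint with uniform distribution on $[\frac14,\frac34]$. Put $\Delta(s)=s-z$ and $\gamma=1/(200m)$. Choose continuous $[0,1]$-valued functions as follows.

- The function $\alpha$ is $0$ on $(-\infty,-\gamma]$ and $1$ on $[\gamma,\infty)$.
- The function $\beta_i$ is $1$ on $[-i\gamma,i\gamma]$ and $0$ outside $(-(i+1)\gamma,(i+1)\gamma)$.
- The functions $\kappa_0,\kappa_1$ on $[0,1]$ have sum $1$ and are supported in $[0,0.6]$ and $[0.4,1]$ respectively.
- The functions $\kappa_0',\kappa_1'$ satisfy $\kappa_j'\kappa_j=\kappa_j$ and are supported in $[0,0.65]$ and $[0.35,1]$ respectively.

Set
$$h=\alpha(\Delta),\quad w=\beta_1(\Delta),\quad y_j=\kappa_j\beta_2(\Delta),\quad y_j'=\kappa_j'\beta_3(\Delta),$$
$$R_0=(-\Delta-\gamma)_+,\qquad R_1=(\Delta-\gamma)_+ .$$
Then $hR_j=jR_j$, $R_0R_1=0$ and $y_j'y_j=y_j$.

The tracial rank of $y_j'(s)$ is at most $16\gamma=0.08/m$. Wherever $y_j'(s)\ne0$, the rank of $R_j(s)$ is at least $2(0.1-\gamma)>0.18$. By 1.3, $y_j'\otimes1_m\precsim R_j$. So there is a row $V_j=(v_{j,1},\dots,v_{j,m})$ such that
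$$V_j^*V_j=(2y_j'-1)_+\otimes1_m$$
and $V_jV_j^*$ lies in the hereditary subalgebra generated by $R_j$. These elements have the required properties. $\square$

In the remaining cases we use several cuts in succession.

**Lemma 6.2.** *Let $h\in\mathcal Q$, let $v$ be a window, and let $C\subset E_\omega$ be a separable subalgebra containing $E$, $h$ and $v$. For every $N$ there are isometric $*$-homomorphisms $C\to E_\omega$, written $x\mapsto x^{(k)}$ for $1\le k\le N$, which fix $E$ and map $C\cap D$ into $D$, such that for $k<k'$,*
$$h^{(k')}v^{(k)}=v^{(k)},\qquad h^{(k)}v^{(k')}=0,\qquad v^{(k)}v^{(k')}=0 .$$

*Proof.* Choose representing sequences for a countable dense $\mathbb Q[i]$-$*$-subalgebra of $C$. Construct the maps successively by substituting an index $j(n)$ for $n$. We require that the first $n$ norms and algebraic relations hold at $j(n)$ within $1/n$. We also require that $h_{j(n)}x\approx x$ and $v_{j(n)}x\approx0$, within $1/n$, for the $n$th coordinates $x\in I$ of the earlier copies of $h$ and $v$. These conditions hold for $\omega$-almost all indices. $\square$

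Recall that $I$ is *approximately divisible* if for every $N$ there are a finite-dimensional algebra $C$, whose simple summands have size at least $N$, and unital homomorphisms $\phi_j:C\to M(I)$ which asymptotically commute with $I$.

**Proposition 6.3.** *Suppose that $\Phi_h$ is null over a window $w$. Then $(*)$ is quasidiagonal in each of the following cases.*

(1) *$I$ is approximately divisible and $(*)$ is quasidiagonal at infinity.*

(2) *$I$ is locally homogeneous of real rank zero, and all quotients of $A$ are quasidiagonal.*

*Proof.* Fix a tolerance $(F,\varepsilon)$ and a window $y$ with $yw=w$. Definition 2.3 in case (1), and Proposition 3.1 in case (2), supply projections $q_n$ as in Proposition 5.2. We obtain a cut $(h,q,P)$ of tolerance $(F,\varepsilon)$. Choose a window $v$ acting as a unit on $y$, on $h(1-h)$ and on the entries of $q$. We take copies of all these data as in Lemma 6.2.

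*Case (1).* Let $q\in M_m(D)$ and $N\ge2m$. The direct sum of the $N$ copies of $(h,q,P)$ is a cut over $M_N(D)$. For each $k$, choose a coordinate isometry $\iota_k:\mathbb C^m\to\mathbb C^N$ using only coordinates smaller than $k$, or only coordinates larger than $k$. Put $T_k=\iota_kq^{(k)}$.

The element $\operatorname{diag}(h^{(1)},\dots,h^{(N)})$ acts on $T_k$ as $0$ or as $1$. The $T_k$ have ranges in pairwise orthogonal windows. So the proof of Lemma 5.1 applies in $M_N(D)$ to $T=(T_1,\dots,T_N)$. It gives a projection which acts as a unit on $M_N(I)$ and $7\varepsilon$-commutes with $F$.

Let $C$ be as in the definition of approximate divisibility, with summands of size at least $2m$. Treating each summand separately and passing to a coordinate, we get a projection in $I\otimes C$. It $8\varepsilon$-commutes with $F$ and is an approximate unit for any prescribed finite subset of $I\otimes1$. The maps $x\otimes c\mapsto x\phi_j(c)$ induce a $*$-homomorphism $I\otimes C\to D$. This is an $E$-bimodule map and is the identity on $I\otimes1$. The image of our projection shows that $(*)$ is quasidiagonal.

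*Case (2).* We may assume that $q=q_1\oplus\dots\oplus q_L$, where $q_i$ is the projection of a block $(\psi_{i,\mu},r_i,s_{i,\mu})_{\mu\le m}$ of tolerance $(F,\delta)$ and $6\sqrt\delta\le\varepsilon$. Let $d$ be the dimension bound, and put $M=Lm(d+1)$. By Ramsey's theorem there is an $N$ such that any $L$ real sequences of length $N$ are all monotone on some common set of $2M+1$ indices.

Take $N$ copies of the data. Choose subalgebras $I_n=p_nM_{l_n}(C(Y_n))p_n$ of $I$, with $\dim Y_n\le d$, such that $B=\prod_\omega I_n$ contains $I$, the entries of all these copies, and their products with $E$. Lift the projections $r_i^{(k)}$ to $I_n$.

At a point of $Y_n$, apply the choice of $N$ to the $L$ sequences $k\mapsto\operatorname{rank}r_i^{(k)}$. Let $k$ be the middle one of the resulting $2M+1$ indices. We can choose pairwise distinct indices $k(i,\mu,\nu)\ne k$, for $0\le\nu\le d$, so that

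- for each $i$, all the $k(i,\mu,\nu)$ lie on the same side of $k$;
- $\operatorname{rank}r_i^{(k(i,\mu,\nu))}\ge\operatorname{rank}r_i^{(k)}$.

Ranks are locally constant, and there are only finitely many possible choices. We therefore get a finite partition of $1_B$ into central projections $z$, on each of which the choice is constant. By 1.4,
$$zr_i^{(k)}\precsim\bigoplus_\nu zr_i^{(k(i,\mu,\nu))}\qquad\text{in }B .$$
Let the column $(t_{i,\mu,\nu})_\nu$ be a partial isometry implementing this, and put
$$\tilde s_i=\sum_{\mu,\nu}s_{i,\mu}^{(k(i,\mu,\nu))}\,(1\otimes t_{i,\mu,\nu}).$$
Distinct windows are orthogonal and commute with $E$. Hence
$$\|\tilde s_i^*ee'\tilde s_i-\psi_i(ee')\otimes zr_i^{(k)}\|<\delta\qquad(e,e'\in F).$$

Apply (3.1) to $\tilde s_i$ and to $zs_i^{(k)}$. The partial isometry
$$T_i=\widehat{\tilde s_i}\,\big(z\hat s_i^{(k)}\big)^*$$
satisfies $T_i^*T_i=zq_i^{(k)}$ and $\|eT_i-T_ie\|\le6\sqrt\delta$ for $e\in F$. The element $h^{(k)}$ acts on $T_i$ as $0$ or as $1$, and different $i$ use disjoint sets of windows.

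Finally, sum $z\,(h^{(k)},q^{(k)},P^{(k)})$ over $z$, where $k=k(z)$, and sum the rows $(T_1,\dots,T_L)$ in the same way. All products with $E$ that occur lie in $B$, where the $z$ are central. So each relevant norm is a maximum over $z$. We obtain a cut and a row $T$ satisfying the hypotheses of Lemma 5.1. $\square$

We can now prove the principal result.

**Theorem 6.4.** *If (a), (b) and (c) hold, then $(*)$ is quasidiagonal if and only if it is pure, that is, if and only if its class lies in $\mathrm{Pext}^1_{\mathbb Z}(K_*(A),K_*(I))_0$.*

*Proof.* Necessity is Lemma 2.1(2). Suppose that $(*)$ is pure and that $I\neq0$. If $I$ is locally homogeneous, it is not purely infinite, and Propositions 4.2 and 6.3(2) apply.

If $I$ is $\mathcal Z$-stable, take the elements of Lemma 6.1. By Proposition 4.2, $\Phi_h$ is null over $w$. Apply Proposition 3.1 to $y_0$ and to $y_1$, with increasingly fine tolerances, to get projections $q_n^0$ and $q_n^1$. Since $y=y_0+y_1$, the projections $q_n=q_n^0\oplus q_n^1$ satisfy the hypotheses of Proposition 5.2.

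So for any tolerance there is a cut $(h,q^0\oplus q^1,P)$ with $q^j\in M_m(\overline{y_jDy_j})$. Put
$$T=(v_{0,1},\dots,v_{0,m},v_{1,1},\dots,v_{1,m})\,(q^0\oplus q^1).$$
Then $T^*T=q^0\oplus q^1$, $IT=0$ and $hT=T(0\oplus q^1)$. Also $\|eT-Te\|\le\|[e,q^0\oplus q^1]\|$. Lemma 5.1 completes the proof. $\square$

**Theorem 6.5.** *Let $A$ be nuclear and $I$ approximately divisible. Then $(*)$ is quasidiagonal if and only if it is quasidiagonal at infinity and $\operatorname{ind}_{\mathcal J}=0$ for all finite families $\mathcal J$. The first condition is automatic if $I$ has real rank zero and (c) holds.*

*Proof.* Suppose that $(*)$ is quasidiagonal. A projection $p\in\mathcal Q$ has $\Phi_p=0$, so all indices vanish.

Let $y$ be a window. The members of a quasicentral approximate unit of projections annihilate $y$, so saturation gives a projection $p_-\in\mathcal Q$ with $p_-y=0$. A fast subsequence of the same approximate unit gives a projection $p_+\in\mathcal Q$ acting as a unit on $p_-$ and $y$. Then $q=p_+-p_-$ commutes with $E$, annihilates $I$ and satisfies $qy=y$. Hence it satisfies (2.1).

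Conversely, suppose that all indices vanish, and fix $h\in\mathcal Q$. We get chains as in Definition 2.4 with $D_{\max}(J)$ in place of $D_w(J)$. By separability only countably many chains are needed, so only countably many windows are involved. If the window $w$ acts as a unit on all of them, then $\Phi_h$ is null over $w$. Now apply Proposition 6.3(1).

The last assertion is Proposition 3.1. $\square$

## 7. Sharpness and Applications

By [11], for any countable abelian groups $G_0,G_1$ there is a simple unital AH algebra of real rank zero and bounded dimension with $K_0=\mathbb Q\oplus G_0$ and $K_1=G_1$. Call these algebras, together with $\mathbb C$, *test algebras*. They and their stabilizations satisfy (a) and (b), and they are simple and quasidiagonal. Every separable algebra satisfying the UCT is a $KK$-direct summand of a test algebra.

**Theorem 7.1.**

(1) *Let $I$ be separable and stable. If every pure extension of a test algebra by $I$ is quasidiagonal, then $I$ has real rank zero and is K-pure.*

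(2) *Let $A$ be separable and nuclear, with all ideals satisfying the UCT. If every pure extension of $A$ by a stabilized test algebra is quasidiagonal, then $A$ is K-pure and all of its quotients are quasidiagonal.*

*Proof.* (1) Let $H\subset I$ be a hereditary subalgebra. Kasparov's stabilization theorem gives a projection $P\in M(I)$ with $\overline{HI}\cong PI$ as Hilbert modules. Thus $H\cong PIP$. The split extension of $\mathbb C$ defined by $P$ is quasidiagonal. Compressing a quasicentral approximate unit of projections by $P$, we see that $PIP$ has an approximate unit of projections. So $I$ has real rank zero [4].

Next let $L$ be an ideal of $I$, and let $\xi\in K_i(L;\mathbb Z/n)$ have image zero in $\underline K(I)$. Regard $\xi$ as an element of $KK_1(C,L)$ for a suitable commutative $C$. Choose a test algebra $A$ containing $C$ as a $KK$-summand, and extend $\xi$ by zero to $\hat\xi\in KK_1(A,L)$.

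Represent $\hat\xi$ by a Busby map $A\to M(L)/L$. Taking $H=L$ above identifies $M(L)$ with $PM(I)P$. We obtain an extension $E$ of $A$ by $I$ whose class is the image of $\hat\xi$, namely zero. It is therefore quasidiagonal.

The ideal $\{e\in E:eI\subset L\}$ is an extension of $A$ by $L$ with class $\hat\xi$. By Lemma 2.1(2), $\hat\xi$ vanishes on $\underline K(A)$. But $\xi$ lies in the image of this map on $\underline K(A)$. Hence $\xi=0$.

(2) Let $J$ be an ideal of $A$. An extension of $A/J$ is quasidiagonal exactly when its pullback to $A$ is, since the two have the same image in the multiplier algebra of the ideal.

Take the split extension of $A/J$ by $\mathcal K$ given by a faithful representation. Its pullback is pure, hence quasidiagonal. So $A/J$ is quasidiagonal.

Let $\epsilon\in KK_1(A/J,J)$ be the class of the extension defined by $J$. Choose a stabilized test algebra $B$ and a split injective class $\kappa\in KK(J,B)$. An extension representing $\epsilon\otimes\kappa$ pulls back to the zero class in $KK_1(A,B)$. It is therefore quasidiagonal, and so pure. Since $\kappa$ is injective on $\underline K$, the class $\epsilon$ vanishes on $\underline K$. Thus $A$ is K-pure. $\square$

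We close with two consequences of Theorem 6.4.

**Corollary 7.2.** *Let $I$ be separable, simple and $\mathcal Z$-stable, with real rank zero. Let $A$ be separable, simple, nuclear and quasidiagonal, and satisfy the UCT. An extension of $A$ by $I$ is quasidiagonal if and only if it is pure. If $K_*(A)$ is torsionfree, this happens exactly when both boundary maps vanish.*

*Proof.* Simple algebras are K-pure, and every extension of a torsionfree abelian group is pure. $\square$

**Corollary 7.3.** *Let $E$ be separable, nuclear and $\mathcal Z$-stable, with real rank zero, and suppose that its ideals satisfy the UCT. Suppose that $E$ is purely infinite or that all of its quotients are quasidiagonal. Then every ideal of $E$ has a quasicentral approximate unit of projections if and only if $E$ is K-pure.*

*Proof.* Necessity is Lemma 2.1(2). If $E$ is K-pure, then every ideal $I$ and the quotient $E/I$ satisfy (a)–(c), and the extension is pure. $\square$

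## References

1. C. Akemann, J. Anderson, G. K. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986).
2. R. Antoine, F. Perera, L. Santiago, *Pullbacks, C(X)-algebras, and their Cuntz semigroup*, J. Funct. Anal. 260 (2011).
3. L. G. Brown, M. Dadarlat, *Extensions of C\*-algebras and quasidiagonality*, J. London Math. Soc. 53 (1996).
4. L. G. Brown, G. K. Pedersen, *C\*-algebras of real rank zero*, J. Funct. Anal. 99 (1991).
5. A. Connes, N. Higson, *Déformations, morphismes asymptotiques et K-théorie bivariante*, C. R. Acad. Sci. Paris 311 (1990).
6. M. Dadarlat, *Approximately unitarily equivalent morphisms and inductive limit C\*-algebras*, K-Theory 9 (1995).
7. M. Dadarlat, *On the topology of the Kasparov groups and its applications*, J. Funct. Anal. 228 (2005).
8. M. Dadarlat, T. Loring, *Extensions of certain real rank zero C\*-algebras*, Ann. Inst. Fourier 44 (1994).
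9. M. Dadarlat, T. Loring, *A universal multicoefficient theorem for the Kasparov groups*, Duke Math. J. 84 (1996).
10. M. Dadarlat, R. Meyer, *E-theory for C\*-algebras over topological spaces*, J. Funct. Anal. 263 (2012).
11. G. Elliott, G. Gong, *On the classification of C\*-algebras of real rank zero, II*, Ann. of Math. 144 (1996).
12. J. Gabe, *A new proof of Kirchberg's $\mathcal O_2$-stable classification*, J. reine angew. Math. 761 (2020).
13. J. Gabe, H. Lin, P. W. Ng, *Extensions of C\*-algebras*, arXiv:2307.15558.
14. D. Husemoller, *Fibre Bundles*, third edition, Springer, 1994.
15. X. Jiang, *Nonstable K-theory for $\mathcal Z$-stable C\*-algebras*, arXiv:math/9707228.
16. E. Kirchberg, N. C. Phillips, *Embedding of exact C\*-algebras in the Cuntz algebra $\mathcal O_2$*, J. reine angew. Math. 525 (2000).
17. H. Lin, *Exponential rank of C\*-algebras with real rank zero and the Brown–Pedersen conjectures*, J. Funct. Anal. 114 (1993).
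18. H. Lin, *Approximation by normal elements with finite spectra in C\*-algebras of real rank zero*, Pacific J. Math. 173 (1996).
19. H. Lin, *Extensions by simple C\*-algebras: quasidiagonal extensions*, Canad. J. Math. 57 (2005).
20. H. Lin, P. W. Ng, *Extensions of C\*-algebras by a small ideal*, arXiv:2006.00132.
21. S. Popa, *On local finite-dimensional approximation of C\*-algebras*, Pacific J. Math. 181 (1997).
22. M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).
23. N. Salinas, *Relative quasidiagonality and KK-theory*, Houston J. Math. 18 (1992).
24. C. Schafhauser, *A new proof of the Tikuisis–White–Winter theorem*, J. reine angew. Math. 759 (2020).
25. C. L. Schochet, *The fine structure of the Kasparov groups III: relative quasidiagonality*, J. Operator Theory 53 (2005); numbering as in arXiv:math/0107090.
26. A. Tikuisis, S. White, W. Winter, *Quasidiagonality of nuclear C\*-algebras*, Ann. of Math. 185 (2017).
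27. D. Voiculescu, *A note on quasi-diagonal C\*-algebras and homotopy*, Duke Math. J. 62 (1991).
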